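# The Ginzburg–Kaplan functional equation over finite fields without the disjointness hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmon and Zelingher proved a functional equation for the Ginzburg–Kaplan zeta operators of an irreducible representation π of GL_c(F_q) and an irreducible generic representation τ of GL_k(F_q). They assumed that π and τ^∨ have disjoint cuspidal supports. We remove this assumption, for all q, all c and all k ≥ 2. The general equation has one explicit boundary term for each corank of a singular c × c matrix. We compute the norm of every boundary term, which determines exactly the test functions for which the original equation holds. We also decompose the underlying twisted Jacquet module of the Speh representation. This replaces the multiplicity one theorem of Carmon and Zelingher by an exact multiplicity formula.

## 1. Introduction

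### 1.1. Setting

Let $\mathbb F$ be a field with $q$ elements, $\psi$ a non-trivial additive character of $\mathbb F$, and $G_n=\mathrm{GL}_n(\mathbb F)$. Representations are complex and carry invariant inner products, linear in the first variable. For a subgroup $H$ put $e_H=|H|^{-1}\sum_{h\in H}h$. We write $\Pi^{H,\chi}$ for the $\chi$-eigenspace of $H$ in $\Pi$, and $\circ$ for parabolic induction.

Fix $k\ge2$ and an irreducible generic representation $\tau$ of $G_k$. Put $\omega=\omega_\tau\circ\det$, where $\omega_\tau$ is the central character. Let $\Delta_c=\Delta(\tau,c)$ be the Speh representation of $G_{kc}$, with $\Delta_0=\mathbb C$.

Write $\mathbb F^{kc}=V_1\oplus\dots\oplus V_k$ with $V_i=\mathbb F^c$, and let $N$ be the block upper unipotent group. For $\alpha\in\mathrm{Mat}_c(\mathbb F)$, $u\in N$ and $a,b\in G_c$, put

$$\psi_\alpha(u)=\psi\Big(\operatorname{tr}(\alpha u_{12})+\sum_{i=2}^{k-1}\operatorname{tr}u_{i,i+1}\Big),\qquad \delta(a,b)=\operatorname{diag}(a,b,\dots,b),\qquad w=\begin{pmatrix}&I_{(k-1)c}\\ I_c&\end{pmatrix}.$$

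Carmon [C] showed that $\Delta_c^{N,\psi_I}$ is spanned by a unit vector $v$, and that $\delta(h,h)v=\omega(h)v$. The $(k,c)$ model of $\Delta_c$ consists of the functions $W_\xi(g)=\langle g\xi,v\rangle$ for $\xi\in\Delta_c$.

Put $K(h)=\langle w\delta(h,1)v,v\rangle$, where the size $c$ is inferred from $h$. For $\pi\in\operatorname{Irr}G_c$, the Ginzburg–Kaplan gamma factor $\Gamma(\pi)=\Gamma^{\mathrm{GK}}(\pi\times\tau,\psi)$ is defined by

$$q^{(k-2)c^2/2}\sum_{h\in G_c}K(h)\pi(h)=\Gamma(\pi)\,\mathrm{id}.$$

For $\varphi:\mathrm{Mat}_c(\mathbb F)\to\mathbb C$ put $\hat\varphi(X)=q^{-c^2/2}\sum_\alpha\varphi(\alpha)\psi(-\operatorname{tr}\alpha X)$. The zeta operators are

$$Z(W,\varphi,\pi)=\sum_{g\in G_c}W(\delta(g,1))\,\varphi(g)\,\pi(g),$$

$$Z^*(W,\varphi,\pi)=q^{-(k-1)c^2/2}\sum_{g\in G_c}\sum_{X,X'}W\begin{pmatrix}&I_c&\\&&I_{(k-2)c}\\ g&X&X'\end{pmatrix}\hat\varphi(g^{-1}X)\,\pi(g).$$

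(In [CZ, Theorem 1.1] the exponent is printed with $k-3$. The value $k-1$ is the one their derivation gives, and the one for which $\varphi=1$ yields their operator $\mathrm Z^*_{k-2}$.)

### 1.2. Previous results

Carmon and Zelingher [CZ, Theorem 1.1] proved that

$$Z^*(W,\varphi,\pi)=\Gamma(\pi)\,Z(W,\varphi,\pi)\tag{1}$$

when the cuspidal supports of $\pi$ and $\tau^\vee$ are disjoint. They deduced (1) by showing that a certain space of trilinear forms then has dimension at most one.

For general $c$ and $k\ge2$, the only extension I know is due to Zelingher [Z1]. Using level zero representations of $p$-adic groups, he obtained a modified equation with one extra term when $\pi\cong\tau^\vee$ is cuspidal.

More is known in the Godement–Jacquet case $k=1$. Macdonald [M1] proved the analogue of (1). Kurinczuk, Matringe and Sécherre [KMS] proved it for all $\pi$ when $\varphi$ is supported on $G_c$. Zelingher [Z2] used the matrix monoid algebra to prove a regularized equation for all $\pi$ and $\varphi$.

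For classical groups over finite fields of large characteristic, Hou [Ho] decomposed an analogous twisted Jacquet module, under a hypothesis that makes all boundary contributions vanish.

### 1.3. New results

Let $c=r+s$ with $r,s\ge0$. Split each $V_i$ as $V_i'\oplus V_i''=\mathbb F^r\oplus\mathbb F^s$, and put $E'=\bigoplus V_i'$ and $E''=\bigoplus V''_i$. Then $w=w'\oplus w''$. Define

$$w_r=w'\oplus1,\qquad \varepsilon_r=\operatorname{diag}(0_r,I_s),\qquad W^{(r)}(g)=\frac1{|N|}\sum_{u\in N}\psi_{\varepsilon_r}(u)^{-1}\,W(w_rug).$$

Let $P=MU$ and $P^-=MU^-$ be the upper and lower parabolic subgroups of $G_c$ with Levi subgroup $M=G_r\times G_s$. By Howlett–Lehrer [HL], the map $e_U:\pi^{U^-}\to\pi^U$ is bijective. Define two operators on $\pi$, both commuting with $M$:

$$\Lambda_r=(e_U|_{\pi^{U^-}})^{-1}\circ e_U,\qquad \mathcal G_s=q^{(k-2)s^2/2}\sum_{h\in G_s}K(h)\,\pi(\operatorname{diag}(I_r,h)).$$

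Here $\mathcal G_0=1$. Lemma 7 below computes $\Lambda_r$ explicitly. The *boundary term of corank $r$* is

$$B_r(W,\varphi,\pi)=\frac{q^{(k-2)r^2/2+(k-3)rs}}{|G_r|\,|G_s|}\sum_{a,b\in G_c}\omega(b)^{-1}\,W^{(r)}(\delta(a,b))\,\varphi(b^{-1}\varepsilon_ra)\;\pi(b)^{-1}\Lambda_r\mathcal G_s\,\pi(a).$$

Since $W^{(0)}=W$, we have $B_0=\Gamma(\pi)Z$.

**Theorem A.** *For every $\pi\in\operatorname{Irr}G_c$, every $W$ in the $(k,c)$ model and every $\varphi$,*

$$Z^*(W,\varphi,\pi)=\Gamma(\pi)\,Z(W,\varphi,\pi)+\sum_{r=1}^cB_r(W,\varphi,\pi).$$

An irreducible representation $\pi$ is parametrized by partitions $\lambda_\sigma=\lambda_\sigma(\pi)$, indexed by the irreducible cuspidal representations $\sigma$ of the groups $G_{d_\sigma}$. As in [CZ], one-row partitions give the generic representations. Put $t_\sigma=q^{-d_\sigma}$, and let $m_\sigma$ be the multiplicity of $\sigma$ in the cuspidal support of $\tau^\vee$. We write $s_\lambda$ for Schur functions and $\lambda'$ for the conjugate partition.

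Let $\Omega_r(\pi)$ be the squared Hilbert–Schmidt norm of the map $W\mapsto B_r(W,1,\pi)$, divided by that of $W\mapsto Z^*(W,1,\pi)$.

**Theorem B.** *For every $\pi\in\operatorname{Irr}G_c$,*

$$\sum_{r=0}^c\Omega_r(\pi)z^r=\prod_\sigma\frac{s_{\lambda'_\sigma}(z^{d_\sigma}t_\sigma,\dots,z^{d_\sigma}t_\sigma^{m_\sigma},\,t_\sigma^{m_\sigma+1},t_\sigma^{m_\sigma+2},\dots)}{s_{\lambda'_\sigma}(t_\sigma,t_\sigma^2,\dots)}.$$

*Consequently:*

1. *$B_r\not\equiv0$ if and only if $r$ belongs to*
$$\mathcal R(\pi,\tau)=\Big\{\sum_\sigma d_\sigma n_\sigma\ :\ n_\sigma\in\mathbb Z,\ \ 0\le n_\sigma\le\sum_i\min(\lambda_{\sigma,i},m_\sigma)\Big\}.$$
2. *For fixed $\varphi$, equation (1) holds for all $W$ if and only if $\varphi$ vanishes on every singular matrix whose corank lies in $\mathcal R(\pi,\tau)$.*
3. *If the cuspidal supports of $\pi$ and $\tau^\vee$ meet, then $Z^*(\cdot,1,\pi)$ and $Z(\cdot,1,\pi)$ are linearly independent.*

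The hypothesis of [CZ] is precisely the case $\mathcal R(\pi,\tau)=\{0\}$. In the case treated in [Z1], $\mathcal R(\pi,\tau)=\{0,c\}$ and $\Omega_c=1-q^{-c}$.

Let $N^\circ=\{u\in N:u_{12}=0\}$ and $J=\Delta_c^{N^\circ,\psi_I}$. The group $G_c\times G_c$ acts on $J$ through $\delta$. Call an irreducible representation $\rho$ *small* if $\lambda_\sigma(\rho)$ has at most $m_\sigma$ columns for every $\sigma$.

**Theorem C.** *As a representation of $G_c\times G_c$,*

$$J\cong\bigoplus_{r+s=c}\ \bigoplus_{\substack{\rho\in\operatorname{Irr}G_r\\ \rho\text{ small}}}\ \bigoplus_{\pi'\in\operatorname{Irr}G_s}(\rho\circ\pi')^\vee\boxtimes\big((\rho\circ\pi')\otimes\omega\big).$$

*Hence the space $\operatorname{Hom}_{G_c\times G_c}(J,\pi^\vee\boxtimes(\pi\otimes\omega))$, which is the space of trilinear forms in [CZ, §3.3.2], has dimension*

$$\prod_\sigma\ \sum_{\mu:\ \mu_1\le m_\sigma}\ \sum_\nu\big(c^{\lambda_\sigma}_{\mu\nu}\big)^2,$$

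*where $c^\lambda_{\mu\nu}$ are the Littlewood–Richardson coefficients. The dimension is one if and only if the cuspidal supports of $\pi$ and $\tau^\vee$ are disjoint.*

For example, suppose that $\pi$ is trivial and that the trivial character of $G_1$ lies in the cuspidal support of $\tau$. Then all $c$ correction terms are non-zero, and the dimension is $c+1$.

**Sources of the method.** The expansion by the rank of $\alpha$ appears in [CZ]. Section 3 uses Bernstein–Zelevinsky derivatives, root exchange [GRS], and a deformation of gradings in the spirit of [GGS]. Related transitions between models of Speh representations appear in [LM] and [CFGK]. The operator $\Lambda_r$ is modelled on the inverse intertwining operators in $p$-adic asymptotics [BK].

## 2. Results used

**(F1) Parameters** ([Ze], [CZ, §2]). The multiplicity of $\rho\otimes\pi'$ in $\pi^U$, and of $\pi$ in $\rho\circ\pi'$, is

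$$c^\pi_{\rho\pi'}=\prod_\sigma c^{\lambda_\sigma(\pi)}_{\lambda_\sigma(\rho)\lambda_\sigma(\pi')}.$$

Moreover $\lambda_{\sigma^\vee}(\pi^\vee)=\lambda_\sigma(\pi)$, and $\lambda_{\sigma^\vee}(\Delta_c)$ is the rectangle $(m_\sigma^c)$.

By the Littlewood–Richardson rule for a rectangle, the Jacquet module of $\Delta_c$ of type $(n,kc-n)$ is therefore

$$\bigoplus_\rho\rho^\vee\otimes\rho^\sharp.\tag{2}$$

Here $\rho\in\operatorname{Irr}G_n$ runs over the representations with $\lambda_\sigma(\rho)\subset(m_\sigma^c)$ for all $\sigma$. The partition $\lambda_{\sigma^\vee}(\rho^\sharp)$ is the rotated complement of $\lambda_\sigma(\rho)$ in that rectangle.

**(F2) Degenerate Whittaker models** ([Ze, Theorem 12.1]). For a composition $\mu$ of $n$, let $\chi_\mu$ be the character $u\mapsto\psi(\sum u_{i,i+1})$ of the upper unitriangular group, where $i$ omits the partial sums of $\mu$. Its multiplicity in $\Pi\in\operatorname{Irr}G_n$ is the coefficient of $x^\mu$ in

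$$\Phi(\Pi)=\prod_\sigma s_{\lambda_\sigma(\Pi)}(x_1^{d_\sigma},x_2^{d_\sigma},\dots).$$

Say that a representation has *depth $\le k$* if it contains no $\chi_\mu$ for which $\mu$ has a part greater than $k$. Since $\sum d_\sigma m_\sigma=k$, the representations $\Delta_c$ and $\rho^\sharp$ have depth $\le k$.

**(F3) Degrees** ([M2, IV.6]). Let $h(x)$ denote hook lengths and put $n(\lambda)=\sum(i-1)\lambda_i$. For $\pi\in\operatorname{Irr}G_c$,

$$\dim\pi=\prod_{i=1}^c(q^i-1)\prod_\sigma\frac{t_\sigma^{-n(\lambda'_\sigma)}}{\prod_{x\in\lambda_\sigma}(t_\sigma^{-h(x)}-1)}.$$

**(F4) Size of the gamma factor** ([CZ, Theorem 1.2 and §3.4], relying on [Z1]):

$$|\Gamma(\pi)|^2=\prod_\sigma t_\sigma^{m_\sigma|\lambda_\sigma(\pi)|}.$$

**(F5) Generalized Gelfand–Graev characters** ([AT]). Label the unipotent characters of $G_n$ by partitions, with $(n)$ labelling the Steinberg character. The character labelled $\nu$ occurs in Kawanaka's generalized Gelfand–Graev character of Jordan type $\mu$ with multiplicity the Kostka–Foulkes polynomial $K_{\nu\mu}(q)$.

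We need only $\mu=(j^r)$. In this case Kawanaka's character is induced from the character $\psi(\sum\operatorname{tr}u_{i,i+1})$ of the unipotent radical with $j$ blocks of size $r$.

Facts (F3)–(F5) are not used for Theorem A.

## 3. Separating a block of Jordan strings

Let $E=\bigoplus E_i$ be a graded $\mathbb F$-vector space, and let $f\in\operatorname{End}E$ satisfy $f(E_i)\subset E_{i+1}$. In this section

$$N=1+\bigoplus_{i<j}\operatorname{Hom}(E_j,E_i),\qquad\psi_f(u)=\psi(\operatorname{tr}f(u-1)),$$

and $\Pi$ is a representation of $\mathrm{GL}(E)$ of depth $\le k$. Maps defined on a direct summand are extended by zero. The character $\psi_\alpha$ equals $\psi_f$ for the map $f$ that is $\alpha:V_1\to V_2$ and is the identity $V_i\to V_{i+1}$ for $2\le i<k$.

**Lemma 1.** *If $f^k\ne0$, then $\Pi^{N,\psi_f}=0$.*

*Proof.* Choose $m$ and a linear form $\ell$ on $E_m$ with $\ell f^k\ne0$. Merge all pieces of degree $\ge m$ into $E_m$, and set $f=0$ there. This replaces $N$ by a subgroup and $\psi_f$ by its restriction. So we may assume that $E_m$ is the top piece.

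It suffices to prove the following statement for all $j\ge0$.

> Let $\ell\neq0$, and let $\Sigma\ne0$ be a representation of the mirabolic group $\{g:\ell g=\ell\}$. If $j\ge1$, assume that $\ell$ is supported on the top piece $E_m$, that $\ell f^j\ne0$, and that $\Sigma^{N,\psi_f}\ne0$. Then, in some basis with last coordinate $\ell$, the representation $\Sigma$ contains a $\chi_\mu$ such that the last part of $\mu$ exceeds $j$.

We use induction on $\dim E$; the case $\dim E=1$ is trivial. Put $E^\flat=\ker\ell$. Choose a vector $e$ with $\ell(e)=1$, taking $e\in E_m$ if $j\ge1$, and let $\mathrm{GL}(E^\flat)$ fix $e$. Decompose $\Sigma=\bigoplus\Sigma_{\ell'}$ under the abelian group $\{1+x\ell:x\in E^\flat\}$. Its characters are $\psi(\ell'(x))$, for $\ell'\in(E^\flat)^*$.

Suppose $j=0$. Take any non-zero $\Sigma_{\ell'}$. It is a representation of a mirabolic subgroup of $\mathrm{GL}(E^\flat)$: the stabilizer of $\ell'$ if $\ell'\ne0$, and any mirabolic subgroup otherwise. Apply the induction hypothesis and append $e$ to the basis.

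Suppose $j\ge1$, and take $0\ne\xi\in\Sigma^{N,\psi_f}$. The non-zero components $\xi_{\ell'}$ satisfy $\ell'=\ell f$ on $\bigoplus_{i<m}E_i$. Since $\ell f\ne0$, the subgroup $1+\operatorname{Hom}(E_m\cap E^\flat,E_{m-1})$ of $N$ permutes the forms with this restriction transitively. Hence $\xi_{\ell'}\ne0$ for $\ell'=\ell f$.

Grade $E^\flat$ by merging $E_m\cap E^\flat$ into $E_{m-1}$. Let $f^\flat$ equal $f$ below this top piece and zero on it. The resulting group $N^\flat\subset N$ fixes $\ell'$, so it acts on $\xi_{\ell'}$ by $\psi_{f^\flat}$. Also $\ell'(f^\flat)^{j-1}\ne0$. Apply the induction hypothesis to $\Sigma_{\ell'}$ with $j-1$. Appending $e$ to the basis increases the last part of $\mu$ by one. ∎

**Lemma 2.** *Let $E=E^1\oplus E^2$, with both summands graded and $f$-stable. Assume that $f^k=0$ and that one of the summands is free over $\mathbb F[T]/(T^k)$, where $T$ acts as $f$. Let $N^+$ be the group attached to the grading in which all degrees of $E^2$ are raised by one. Put*

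$$\mathfrak a=\bigoplus_i\operatorname{Hom}(E^1_{i+1},E^2_i),\qquad\mathfrak b=\bigoplus_i\operatorname{Hom}(E^2_i,E^1_i).$$

1. *If $b\in\mathfrak b$ commutes with $f$, then $1+b$ acts trivially on $\Pi^{N,\psi_f}$.*
2. *If no non-zero $a\in\mathfrak a$ commutes with $f$, then $|\mathfrak a|^{1/2}e_{1+\mathfrak a}$ is a unitary isomorphism $\Pi^{N^+,\psi_f}\to\Pi^{N,\psi_f}$.*

*Proof.* Put $C=N\cap N^+$. Then $N=C\rtimes(1+\mathfrak a)$ and $N^+=C\rtimes(1+\mathfrak b)$, and $\psi_f$ is trivial on $1+\mathfrak a$ and $1+\mathfrak b$.

Temporarily give $E^2_i$ the degree $i+\frac12$. Then $\mathfrak a$ and $\mathfrak b$ lower degrees by $\frac12$, and $C-1$ consists of the maps lowering degrees by at least $1$. So $1+\mathfrak a$ and $1+\mathfrak b$ normalize $C$ and fix $\psi_f|_C$.

Decompose $\Pi^{C,\psi_f}=\bigoplus_\beta\Pi_\beta$, where $\beta\in\bigoplus_i\operatorname{Hom}(E^1_i,E^2_i)$ and $1+b$ acts on $\Pi_\beta$ by $\psi(\operatorname{tr}\beta b)$. Thus $\Pi_\beta=\Pi^{N^+,\psi_{f+\beta}}$.

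We have $(1+b)(1+a)=(1+a)(1+b)z$ with $z\in C$. Modulo maps lowering degrees by at least $\frac32$, we have $z\equiv1+ba-ab$. So $\psi_f(z)=\psi(\operatorname{tr}(af-fa)b)$, and

$$(1+a)\Pi_\beta=\Pi_{\beta+af-fa}.\tag{3}$$

Suppose $\Pi_\beta\ne0$. Lemma 1 gives $(f+\beta)^k=0$. Therefore $(E,f+\beta)$ is an $\mathbb F[T]/(T^k)$-module with submodule $E^2$ and quotient $E^1$. Free modules over this ring are both projective and injective, so the extension splits. A stable complement is the graph of a map $a:E^1\to E^2$ with $\beta=af-fa$. Taking the appropriate homogeneous component, we may assume $a\in\mathfrak a$.

If $b$ commutes with $f$, then $\operatorname{tr}\beta b=0$ for every such $\beta$. This proves part 1.

Under the hypothesis of part 2, equation (3) shows that $\Pi^{C,\psi_f}$ is the orthogonal direct sum of the spaces $(1+a)\Pi_0$ for $a\in\mathfrak a$. Taking $(1+\mathfrak a)$-invariants proves part 2. ∎

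Return to $E=E'\oplus E''$ as in §1.3. Put $N'=N\cap\mathrm{GL}(E')$ and $N''=N\cap\mathrm{GL}(E'')$. Define the abelian groups

$$R=1+\operatorname{Hom}(E'',E'),\qquad A=1+\bigoplus_{i<j}\operatorname{Hom}(V'_j,V''_i).$$

**Proposition 3.** *Let $f=f'\oplus f''$, where $f'$ is any map of degree one and $f''$ consists of the identity maps $V''_i\to V''_{i+1}$. Then*

$$|A|^{1/2}e_A:(\Pi^R)^{N'\times N'',\psi_f}\longrightarrow\Pi^{N,\psi_f}$$

*is a unitary isomorphism.*

*Proof.* The module $E''$ is free. Raise its degrees by one, $k$ times in succession. The final unipotent group is $(N'\times N'')R$, and $\psi_f$ is trivial on $R$.

At step $t=0,\dots,k-1$ we have $\mathfrak a=\bigoplus_i\operatorname{Hom}(V'_{i+t+1},V''_i)$. If $a\in\mathfrak a$ commutes with $f$, its image is an $f$-stable subspace of $V''_1\oplus\dots\oplus V''_{k-1}$. Every non-zero $f$-stable subspace of $E''$ meets $\ker f''=V''_k$, so $a=0$. Hence Lemma 2(2) applies at every step. The direct product of the groups $1+\mathfrak a$ is $A$. ∎

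We now identify the source of this map for $\Pi=\Delta_c$. If $\Sigma$ is a representation of $G_{ks}$ of depth $\le k$, then

$$\dim\Sigma^{N'',\psi_I}=\text{the multiplicity of }\chi_{(k^s)}\text{ in }\Sigma.$$

To see this, apply Proposition 3 to $s=(s-1)+1$ and use induction. The multiplicity of $\chi_\mu$ in the resulting representation of $G_{k(s-1)}$ equals that of $\chi_{(\mu,k)}$ in $\Sigma$, so the depth bound is preserved.

Take $\Sigma=\rho^\sharp$ in (2), with $n=kr$. To obtain the monomial $(x_1\cdots x_s)^k$ in $\Phi(\rho^\sharp)$, each Schur function must contribute a tableau of content $(m_\sigma^s)$ with at most $m_\sigma$ columns. Its shape must then be $(m_\sigma^s)$. So only the summand $\Delta_r\otimes\Delta_s$ of $\Delta_c^R$ contributes.

Embed this summand isometrically. Let $v'\in\Delta_r$ and $v''\in\Delta_s$ be the analogues of $v$. Put $J_\alpha=\Delta_c^{N,\psi_\alpha}$ and $J'_0=\Delta_r^{N',\psi_0}$. Proposition 3 gives a unitary isomorphism

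$$\iota:J'_0\to J_{\varepsilon_r},\qquad\iota\xi'=|A|^{1/2}e_A(\xi'\otimes v'').\tag{4}$$

After adjusting the embedding by a scalar of absolute value one, it also gives

$$v=|A|^{1/2}e_A(v'\otimes v'').\tag{5}$$

For $\zeta'\in\Delta_r$ and $\zeta''\in\Delta_s$ we have

$$|A|^{1/2}\langle\iota\xi',\zeta'\otimes\zeta''\rangle=\langle\xi',\zeta'\rangle\,\langle v'',\zeta''\rangle.\tag{6}$$

Indeed, $\iota\xi'$ is an eigenvector of $N'\times N''$, so we may project $\zeta'\otimes\zeta''$ to $J'_0\otimes v''$. It is also $A$-invariant, so we may then apply $e_A$. Now use the unitarity of $\iota$.

## 4. Proof of Theorem A

### 4.1. Fourier expansion

Let $x(X)\in N$ have $X$ as its $(1,2)$ block and all other off-diagonal blocks zero. Let $p_\alpha$ be the orthogonal projection onto $J_\alpha$. Then

$$J=\bigoplus_\alpha J_\alpha,\qquad\delta(a,b)J_\alpha=J_{b\alpha a^{-1}}.$$

Put $Y=1+\operatorname{Hom}(V_3\oplus\dots\oplus V_k,V_1)$ and $v^*=|Y|^{1/2}e_Yw^{-1}v$. The vector $w^{-1}v$ is a $\psi_I$-eigenvector of $N\cap\mathrm{GL}(V_2\oplus\dots\oplus V_k)$. This group normalizes $Y$, so $v^*\in J$.

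For any representation $\pi$ of $G_c$, not necessarily irreducible, define

$$Z_c^*(\xi,\pi)=\sum_{g\in G_c}\langle\delta(g,1)\xi,v^*\rangle\,\pi(g).\tag{7}$$

This vanishes on $J^\perp$. For $\xi\in J$ we have

$$Z_c^*(\xi,\pi)=q^{(k-2)c^2/2}\sum_g\langle w\delta(g,1)\xi,v\rangle\,\pi(g).\tag{8}$$

Since $\delta(b,b)$ commutes with $w$, it follows that

$$Z_c^*(\delta(a,b)\xi,\pi)=\omega(b)\,\pi(b)\,Z_c^*(\xi,\pi)\,\pi(a)^{-1}.\tag{9}$$

The matrix in the definition of $Z^*(W,\varphi,\pi)$ is $wy\,\delta(g,1)\,x(g^{-1}X)$, where $y\in Y$ corresponds to $X'$. The operator $q^{-c^2/2}\sum_X\hat\varphi(X)x(X)$ preserves $J^\perp$ and acts on $J_\alpha$ by $\varphi(\alpha)$. Hence

$$Z^*(W_\xi,\varphi,\pi)=\sum_\alpha\varphi(\alpha)\,Z_c^*(p_\alpha\xi,\pi).\tag{10}$$

### 4.2. Factorization at a singular matrix

Fix $c=r+s$ and put $\kappa=q^{-(k-1)rs}$. Define

$$A_0=1+\bigoplus_{i<j<k}\operatorname{Hom}(V'_j,V''_i),\qquad Q=1+\operatorname{Hom}(V''_2\oplus\dots\oplus V''_k,V'_k)\subset R.$$

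**Lemma 4.** *If $\zeta\in\Delta_c$ is fixed by $A_0$ and by $Q$, then $\langle\zeta,v\rangle=\kappa|A|^{1/2}\langle\zeta,v'\otimes v''\rangle$.*

*Proof.* Write $A=A_0\times A_1$, where $A_1=1+\operatorname{Hom}(V'_k,V''_1\oplus\dots\oplus V''_{k-1})$ has order $\kappa^{-1}$. By (5),

$$\langle\zeta,v\rangle=|A|^{1/2}\langle\zeta,e_Qe_{A_1}(v'\otimes v'')\rangle.$$

It suffices to show that $e_Q(1+a)(v'\otimes v'')=0$ whenever $1+a\in A_1$ and $a\neq0$.

Let $i$ be maximal such that the component $a_i:V'_k\to V''_i$ is non-zero. For $y\in\operatorname{Hom}(V''_{i+1},V'_k)$ we have $ya=0$. Hence

$$(1+a)^{-1}(1+y)(1+a)=(1-ay)(1+y)\in N''R.$$

So $1+y\in Q$ acts on $(1+a)(v'\otimes v'')$ by $\psi(-\operatorname{tr}a_iy)$. This is a non-trivial character of $y$, and the claim follows. ∎

**Proposition 5.** *Let $\xi=\iota\xi'\in J_{\varepsilon_r}$. Then:*

1. *$\xi$ is fixed by $\delta(U\times U^-)$.*
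2. *$\langle w_r\xi,v\rangle=\kappa\langle w'\xi',v'\rangle$.*
3. *$Z_c^*(\xi,\pi)=\Lambda_r\,\mathcal G_s\,Z_r^*(\xi',\pi|_{G_r})$.*

*Proof.* **Part 1.** Let $f$ correspond to $\psi_{\varepsilon_r}$; note that $f(V'_1)=0$. For $u\in U$, the map $\delta(u,1)-1$ goes from $V''_1$ to $V'_1$ and commutes with $f$. For $u^-\in U^-$, the map $\delta(1,u^-)-1$ is zero on $V'_1$ and is the same map $V'_i\to V''_i$ for all $i\ge2$. It also commutes with $f$. Apply Lemma 2(1), first with $(E^1,E^2)=(E',E'')$ and then with $(E'',E')$.

**Part 2.** The matrix $w^{-1}$ sends $V_i$ to $V_{i+1}$ for $i<k$, and $V_k$ to $V_1$. Thus

$$w_r^{-1}A_0w_r=1+\bigoplus_{i<j<k}\operatorname{Hom}(V'_{j+1},V''_i),\qquad w_r^{-1}Qw_r=1+\operatorname{Hom}(V''_2\oplus\dots\oplus V''_k,V'_1).$$

Both groups lie in $N$, and $\psi_{\varepsilon_r}$ is trivial on them. So Lemma 4 applies to $w_r\xi$, and (6) gives the result.

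**Part 3.** By (8),

$$e_UZ_c^*(\xi,\pi)=q^{(k-2)c^2/2}\sum_gF(g)\pi(g),\qquad F(g)=\langle w\,e_{\delta(U,1)}\delta(g,1)\xi,v\rangle.$$

The vector $e_{\delta(U,1)}\delta(g,1)\xi$ lies in $J$ and is fixed by $\delta(U,1)$. The group $w^{-1}A_0w$ lies in $N^\circ\cap\ker\psi_I$, and $w^{-1}Qw\subset\delta(U,1)Y$. So Lemma 4 applies.

Put $\eta=w'^{-1}v'\otimes w''^{-1}v''$. This vector is fixed by $R$, which contains $\delta(U,1)$. We obtain

$$F(g)=\kappa|A|^{1/2}\langle\delta(g,1)\xi,\eta\rangle.$$

Now $\delta(g,1)\xi\in J_{\varepsilon_rg^{-1}}$, while $\eta$ is fixed by $x(X)$ for all $X\in\operatorname{Hom}(V''_2,V'_1)$. Thus $F(g)=0$ unless $\operatorname{tr}(\varepsilon_rg^{-1}X)=0$ for all such $X$. This condition says that the lower left block of $g^{-1}$ is zero, that is, $g\in P$.

For $g=u\operatorname{diag}(g',g'')$ with $u\in U$, formula (6) gives

$$F(g)=\kappa\,\langle w'\delta(g',1)\xi',v'\rangle\,K(g'').$$

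Summing over $u$ contributes the factor $q^{rs}e_U$. Since

$$q^{(k-2)c^2/2}\,\kappa\,q^{rs}=q^{(k-2)r^2/2}\,q^{(k-2)s^2/2},$$

we get $e_UZ_c^*(\xi,\pi)=e_U\,\mathcal G_s\,Z_r^*(\xi',\pi|_{G_r})$.

By part 1 and (9), the image of $Z_c^*(\xi,\pi)$ lies in $\pi^{U^-}$. Applying $(e_U|_{\pi^{U^-}})^{-1}$ finishes the proof. ∎

### 4.3. Summing over matrices of corank $r$

Regard $G_r$ as the upper left block of $G_c$. The map $\iota$ commutes with $\delta(G_r,1)$, since this group normalizes $A$. Parts 2 and 3 of Proposition 5 therefore give, for every $\xi\in\Delta_c$,

$$Z_c^*(p_{\varepsilon_r}\xi,\pi)=q^{(k-2)r^2/2+(k-1)rs}\,\Lambda_r\mathcal G_s\sum_{g'\in G_r}W_\xi^{(r)}(\delta(g',1))\,\pi(g').\tag{11}$$

Every matrix of corank $r$ has the form $\alpha=b^{-1}\varepsilon_ra$. The stabilizer of $\varepsilon_r$ is

$$H_r=\{(a,b)\in P\times P^-:\ a\text{ and }b\text{ have the same }G_s\text{-component}\},$$

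of order $q^{2rs}|G_r|^2|G_s|$. By (9),

$$Z_c^*(p_\alpha\xi,\pi)=\omega(b)^{-1}\pi(b)^{-1}\,Z_c^*(p_{\varepsilon_r}\delta(a,b)\xi,\pi)\,\pi(a).$$

Multiply by $\varphi(\alpha)/|H_r|$, sum over $a$ and $b$, and insert (11). Since $\varepsilon_rg'=\varepsilon_r$, the variable $g'$ can be absorbed into $a$, which contributes a factor $|G_r|$. The result is

$$\sum_{\operatorname{corank}\alpha=r}\varphi(\alpha)\,Z_c^*(p_\alpha\xi,\pi)=B_r(W_\xi,\varphi,\pi).\tag{12}$$

Together with (10), this proves Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 6.** *The map $\xi\mapsto Z_c^*(\xi,\pi)$ has squared Hilbert–Schmidt norm $|G_c|\dim\pi$.*

*Proof.* By (7), it suffices to show that the vectors $\delta(g,1)v^*$, for $g\in G_c$, are orthonormal. We have

$$\langle\delta(g,1)v^*,v^*\rangle=\sum_{y\in Y}\langle wy\delta(g,1)w^{-1}v,v\rangle.$$

Here $wy\delta(g,1)w^{-1}=1+z$ with $z\in\operatorname{Hom}(V_2\oplus\dots\oplus V_k,V_k)$.

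Suppose $z\ne0$, and let $j\ge2$ be minimal with $z_j=z|_{V_j}\ne0$. For $n\in\operatorname{Hom}(V_k,V_{j-1})$ we have $zn=0$, so

$$(1+z)^{-1}(1+n)(1+z)=1+n+nz\in N.$$

Thus $v$ and $(1+z)v$ are eigenvectors of the elements $1+n$. Their characters differ by the non-trivial character $\psi(\operatorname{tr}nz_j)$, so the two vectors are orthogonal. Only the term with $y=1$ and $g=1$ survives. ∎

For irreducible $\pi$ put $\theta(\pi)=\prod_\sigma t_\sigma^{n(\lambda'_\sigma)-n(\lambda_\sigma)}$. The next lemma is a form of the standard full twist computation in Hecke algebras.

**Lemma 7.** *Let $D=e_Ue_{U^-}|_{\pi^U}$. On the $\rho\otimes\pi'$-isotypic part of $\pi^U$, the operator $D$ is the scalar*

$$q^{-rs}\,\frac{\theta(\pi)}{\theta(\rho)\,\theta(\pi')}.$$

*Moreover $\Lambda_r=e_{U^-}D^{-1}e_U$ and $\Lambda_r^\dagger\Lambda_r=D^{-1}e_U$, where $\dagger$ denotes the adjoint.*

*Proof.* The last two formulas follow directly once $D$ is known to be invertible.

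Let $L$ be a block diagonal Levi subgroup whose block sizes are those of the cuspidal support of $\pi$. Each ordering $o$ of its blocks gives a unipotent radical $U_o$. Write $e_o=e_{U_o}$, let $\bar o$ be the reverse ordering, and put $\Theta_o=|U_o|\,e_oe_{\bar o}e_o$. We claim that

$$\Theta_o=\theta(\pi)\,e_o\quad\text{on }\pi.\tag{13}$$

Let $M_1U_1\supset LU_o$ be a parabolic subgroup with Levi subgroup $M_1\supset L$. Since $e_{U_1}$ and $e_{U_1^-}$ commute with $M_1$,

$$\Theta_o=\Theta_o^{M_1}\cdot|U_1|\,e_{U_1}e_{U_1^-}e_{U_1},\tag{14}$$

where $\Theta_o^{M_1}$ is the analogous element for $M_1$.

The lemma follows from (13) and (14). Take $M_1=M$, with $L$ adapted to the cuspidal supports of $\rho$ and $\pi'$. Applying (13) to $\pi$, $\rho$ and $\pi'$ gives the value of $D$ on the $(U_o\cap M)$-fixed vectors of the isotypic part. These vectors generate the isotypic part under $M$.

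We prove (13) in three steps.

*Changing the ordering.* For any $o'$ we have $U_{o'}=(U_{o'}\cap U_o)(U_{o'}\cap U_{\bar o})$, so $e_oe_{o'}e_{\bar o}=e_oe_{\bar o}$. Repeated use of this identity gives

$$e_{o'}e_oe_{\bar o}e_o=e_{o'}e_oe_{\bar o'}e_{\bar o}e_{o'}e_o=e_{o'}e_{\bar o'}e_{o'}e_o.$$

Hence $e_{o'}\Theta_o=\Theta_{o'}e_o$. By [HL], $e_{o'}:\pi^{U_o}\to\pi^{U_{o'}}$ is an $L$-isomorphism. It is therefore enough to check (13) on each $L$-isotypic component, for an ordering in which isomorphic cuspidal factors are consecutive.

*Separating different cuspidal representations.* Group these factors into $M_1=\prod_\sigma G_{d_\sigma|\lambda_\sigma|}$. By (F1), $\pi$ is induced from $\bigotimes_\sigma\sigma^{\lambda_\sigma}$, where $\sigma^\lambda$ has the single non-empty partition $\lambda$ at $\sigma$. Also by (F1), the chosen component lies in the unique copy of this representation in $\pi^{U_1}$.

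That copy consists of the functions supported on $M_1U_1$. It is orthogonal to its translates by non-identity elements of $U_1^-$. So $|U_1|e_{U_1}e_{U_1^-}e_{U_1}$ acts on it as $1$. By (14), we may assume $\pi=\sigma^\lambda$.

*One cuspidal representation.* Put $n=|\lambda|$ and $d=d_\sigma$. By [H, Theorem 5.1], as recalled in [Z1, §2.1], the algebra $\operatorname{End}(\sigma^{\circ n})$ is the Hecke algebra of $\mathfrak S_n$ with parameter $q^d$. Its standard basis element $T_y$ is $\pm q^{-d(d-1)l(y)/2}$ times the double coset operator, where $l$ is the length function.

On $\operatorname{Hom}_L(\sigma^{\otimes n},\pi^{U_o})$, the double coset operator acts as $q^{d^2l(y)}e_oye_o$, combined with the permutation of the tensor factors. For the longest element $y_0$ this gives

$$T_{y_0}^2=q^{d\binom n2}\Theta_o.$$

By Springer's formula [GP, Theorem 9.2.2], $T_{y_0}^2$ acts by $q^{d\left(\binom n2+n(\lambda)-n(\lambda')\right)}$. In our labelling, the Speh partition $(1^n)$ corresponds to the index character $T_y\mapsto q^{dl(y)}$. This proves (13). ∎

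**A recursion for the norms.** For $\rho\in\operatorname{Irr}G_r$ write $\Omega_{\rm top}(\rho)=\Omega_r(\rho)$, with $\Omega_{\rm top}=1$ when $r=0$. Let $\xi'$ run over an orthonormal basis of $J'_0$. By (9) and Schur's lemma, the operator $\sum_{\xi'}Z_r^*(\xi',\rho)Z_r^*(\xi',\rho)^\dagger$ is a scalar. Taking the trace and using (12) and Lemma 6 shows that this scalar is $|G_r|\,\Omega_{\rm top}(\rho)$.

On a constituent $\rho\otimes\pi'$ of $\pi|_M$, the operator $\mathcal G_s$ acts by $\Gamma(\pi')$. By Proposition 5(3) and Lemma 7, the squared Hilbert–Schmidt norm of $Z_c^*(\cdot,\pi)$ on $J_{\varepsilon_r}$ is

$$|G_r|\sum_{\rho,\pi'}c^\pi_{\rho\pi'}\,\dim\rho\,\dim\pi'\;\Omega_{\rm top}(\rho)\,|\Gamma(\pi')|^2\;q^{rs}\,\frac{\theta(\rho)\theta(\pi')}{\theta(\pi)}.\tag{15}$$

By (9), the norm is the same on each of the $|G_c|^2/|H_r|$ spaces $J_\alpha$ with $\alpha$ of corank $r$.

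Put $S(\pi)=q^{\binom c2}\,\theta(\pi)\dim\pi/|G_c|$. Multiply (15) by $|G_c|^2/|H_r|$ and divide by $|G_c|\dim\pi$. Since $\binom c2=\binom r2+\binom s2+rs$, we obtain

$$\Omega_r(\pi)S(\pi)=\sum_{\rho\in\operatorname{Irr}G_r}\ \sum_{\pi'\in\operatorname{Irr}G_s}c^\pi_{\rho\pi'}\cdot\Omega_{\rm top}(\rho)S(\rho)\cdot|\Gamma(\pi')|^2S(\pi').\tag{16}$$

The spaces $J_\alpha$ are orthogonal, so

$$\sum_{r=0}^c\Omega_r(\pi)=1.\tag{17}$$

**Solving the recursion.** The principal specialization formula [M2, I.3] reads

$$s_{\lambda'}(t,t^2,\dots)=\frac{t^{-n(\lambda)}}{\prod_{x\in\lambda}(t^{-h(x)}-1)}.$$

Combined with (F3) and (F4), it gives

$$S(\pi)=\prod_\sigma s_{\lambda'_\sigma}(t_\sigma,t_\sigma^2,\dots),\qquad|\Gamma(\pi)|^2S(\pi)=\prod_\sigma s_{\lambda'_\sigma}(t_\sigma^{m_\sigma+1},t_\sigma^{m_\sigma+2},\dots).$$

Equations (16) and (17) determine $\Omega_{\rm top}$ uniquely, by induction on $c$. The identity $s_{\lambda'}(X,Y)=\sum c^\lambda_{\mu\nu}s_{\mu'}(X)s_{\nu'}(Y)$ exhibits a solution. Therefore

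$$\Omega_{\rm top}(\rho)\,S(\rho)=\prod_\sigma s_{\lambda_\sigma(\rho)'}(t_\sigma,\dots,t_\sigma^{m_\sigma}).\tag{18}$$

In particular, $\Omega_{\rm top}(\rho)>0$ if and only if $\rho$ is small. Substituting (18) into (16) gives the generating function in Theorem B.

**The three consequences.** All terms in (16) are non-negative. Hence $\Omega_r(\pi)>0$ exactly when there are subdiagrams $\mu_\sigma\subset\lambda_\sigma$, with at most $m_\sigma$ columns, such that $\sum d_\sigma|\mu_\sigma|=r$. This is the condition $r\in\mathcal R(\pi,\tau)$.

Thus $Z_c^*(\cdot,\pi)$ is non-zero on $J_\alpha$ exactly when the corank of $\alpha$ lies in $\mathcal R(\pi,\tau)$. Parts 1 and 2 follow from (10) and (12), by taking $\xi$ in a single $J_\alpha$.

For part 3, the operator $Z(W_\xi,1,\pi)$ is the identity at $\xi=v$, and it vanishes for $\xi\in J_\alpha$ with $\alpha$ singular. If the supports meet, $Z^*$ is non-zero on one of those spaces. ∎

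## 6. Proof of Theorem C

**Lemma 8.** *As a representation of $G_r\times G_r$,*

$$J'_0\cong\bigoplus_{\rho\in\operatorname{Irr}G_r\text{ small}}\rho^\vee\boxtimes(\rho\otimes\omega).$$

*Proof.* The case $r=0$ is trivial, so let $r\geq 1$. For small $\rho$, the map $Z_r^*(\cdot,\rho):J'_0\to\operatorname{End}\rho$ is non-zero by (18). By (9), it shows that $\rho^\vee\boxtimes(\rho\otimes\omega)$ occurs in $J'_0$. It remains to prove that $\dim J'_0=\sum_{\rho\text{ small}}(\dim\rho)^2$.

For $\Pi\in\operatorname{Irr}G_{jr}$, let $D_j(\Pi)$ be its multiplicity in the generalized Gelfand–Graev character of type $(j^r)$. In particular, $D_1(\rho)=\dim\rho$. Applying (2) with $c=n=r$ gives

$$\dim J'_0=\sum_{\rho\text{ small}}\dim\rho\cdot D_{k-1}(\rho^\sharp).\tag{19}$$

The characters induced from the $\chi_\mu$, for $\mu\vdash jr$, are supported on unipotent classes. They are linearly independent, by (F2) and the invertibility of the Kostka matrix. So they form a basis of the class functions with unipotent support. It follows that $D_j(\Pi)$ is a linear function of $\Phi(\Pi)$.

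By (F5), this linear function sends $s_\nu$ to $K_{\nu,(j^r)}(q)$. In terms of Hall–Littlewood polynomials, $s_\nu=\sum_\mu K_{\nu\mu}(q)P_\mu(x;q)$. Hence

$$D_j(\Pi)=\text{the coefficient of }P_{(j^r)}(x_1,\dots,x_r;q)\text{ in }\Phi(\Pi)(x_1,\dots,x_r).\tag{20}$$

Let $\mu\subset(m^r)$. The operation $F\mapsto(x_1\cdots x_r)^mF(x_1^{-1},\dots,x_r^{-1})$ sends $s_\mu$ and $P_\mu$ to the corresponding polynomials for the rotated complement of $\mu$. This is immediate from their symmetrization formulas [M2, I.3 and III.2].

Since $\sum d_\sigma m_\sigma=k$, the statement for Schur functions gives

$$\Phi(\rho^\sharp)(x_1,\dots,x_r)=(x_1\cdots x_r)^k\,\Phi(\rho)(x_1^{-1},\dots,x_r^{-1}).$$

Each variable has degree at most $k$ in $\Phi(\rho)$, so only partitions $\mu\subset(k^r)$ occur in its Hall–Littlewood expansion. The complement of $(1^r)$ in $(k^r)$ is $((k-1)^r)$. So (20) gives

$$D_{k-1}(\rho^\sharp)=D_1(\rho)=\dim\rho.$$

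Substituting this into (19) finishes the proof. ∎

The decomposition $J=\bigoplus J_\alpha$ gives

$$J\cong\bigoplus_{r=0}^c\operatorname{Ind}_{H_r}^{G_c\times G_c}J_{\varepsilon_r}.$$

By Proposition 5(1), $U\times U^-$ acts trivially on $J_{\varepsilon_r}$. By (4), $G_r\times G_r$ acts on it as on $J'_0$, and the diagonal copy of $G_s$ acts by $\omega$. Inducing $\omega$ from this diagonal copy to $G_s\times G_s$ gives $\bigoplus_{\pi'}\pi'^\vee\boxtimes(\pi'\otimes\omega)$.

Lemma 8 and induction in stages through $P\times P^-$ now give the stated decomposition of $J$. Here we use that induction from $P$ and from $P^-$ gives isomorphic representations.

The multiplicity of $\pi^\vee\boxtimes(\pi\otimes\omega)$ in $J$ is therefore

$$\sum_{\rho\text{ small}}\ \sum_{\pi'}(c^\pi_{\rho\pi'})^2.$$

By (F1), this is the stated product over $\sigma$. In each factor, $\mu=\varnothing$ contributes $1$. There is a further non-zero term exactly when $m_\sigma>0$ and $\lambda_\sigma\ne\varnothing$. ∎
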